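\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\polym}{\mathcal{P}}

\begin{document}
\title{Solving Zero Sum Games with Submodular Structure without Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wilder showed that a zero-sum game with monotone submodular payoffs and a matroid constraint can be solved to within a factor $(1-1/e)^2$, using only the adversary's best responses to independent distributions. His proof smooths the worst-case objective with noise, analyzes a stochastic Frank-Wolfe method, and applies the correlation gap. We give a short proof that uses none of these. If each step of continuous greedy is measured against the gradient at its \emph{end}, there is no discretization error to control, and choosing the steps becomes an online linear problem. With the same oracles, this gives the ratio $1-1/e$ and lowers the number of gradient calls from order $\epsilon^{-4}$ to order $\epsilon^{-2}$. The same lemmas show that Wilder's own algorithm achieves $1-1/e$.
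\end{abstract}

\section{Introduction}

Many decisions with diminishing returns are made against an opponent. In the network security game of \citet{tsai2010}, for example, a defender guards $k$ edges of a graph and an attacker chooses a path. Each path gives the defender a submodular payoff, and there are far too many paths to list. \citet{wilder2018} gave an algorithm, EQUATOR, that approximately solves all games of this kind when the adversary's best response to an independent distribution can be computed.

The obstacle is that the worst-case payoff $G$ is a minimum of many functions, so its gradient jumps. Continuous greedy predicts the gain of a step from the gradient at the start of the step, and a jump can ruin the prediction. Wilder therefore builds a smooth substitute for $G$, and most of his proof concerns that substitute.

Diminishing returns offer another way. A nonnegative step always gains at least what the gradient at its \emph{end} predicts, whether or not $G$ is smooth. We have to choose the step before seeing that gradient, but online gradient ascent is designed for this situation.

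This paper makes three contributions. First, we bound the loss along any increasing trajectory by a regret, using one telescoping sum (Lemma~\ref{lem:path}). Second, we deduce Wilder's guarantee with a better ratio and a better runtime (Theorem~\ref{thm:main}). Third, since his statement names a particular algorithm, we show that the same sum proves it for EQUATOR itself (Theorem~\ref{thm:equator}). The only results we use without proof are swap rounding and the Azuma--Hoeffding inequality.

\section{Problem description}

\textbf{Formulation:} We are given a matroid of rank $k\ge1$ on $n$ items, with independent sets $\mathcal I$, and a finite family $\mathcal F$ of monotone submodular functions on these items. Every $f\in\mathcal F$ has $f(\emptyset)=0$ and $f(\{j\})\le M$ for all $j$. The value of the game is
\[
\OPT=\max_{p}\ \min_{f\in\mathcal F}\ \E_{S\sim p}[f(S)],
\]
where $p$ ranges over distributions on $\mathcal I$. Let $\polym$ be the convex hull of the indicator vectors of $\mathcal I$. Fix an optimal distribution $p^*$, and let $x^*\in\polym$ be its vector of marginals. Submodularity gives $\OPT\le kM$, so we may assume that the accuracy satisfies $0<\epsilon<kM$. The failure probability is $\delta\in(0,1)$.

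\textbf{Oracles:} For $x\in[0,1]^n$, let $R_x$ contain each item $j$ independently with probability $x_j$. The multilinear extension of $f$ is $F(x)=\E[f(R_x)]$. We use Wilder's three oracles.
\begin{itemize}
\item $\mathrm{LO}(q)$ returns the indicator vector of a set in $\mathcal I$ that maximizes $\ip{q}{\cdot}$ over $\polym$.
\item $\mathrm{BRI}(x)$ returns an $f\in\mathcal F$ that minimizes $F(x)$.
\item $\mathrm{FO}(f,x)$ returns a fresh unbiased estimate of $\nabla F(x)$. As in Wilder's proof, its entries lie in $[-M,M]$.
\end{itemize}
Let $T_1$ be the cost of an LO call, and $T_2$ the cost of a BRI call together with an FO call. Both are at least $n$.

\textbf{The guarantee to be proved:} Theorem 2 of \citet{wilder2018} says that EQUATOR samples a set $S\in\mathcal I$ such that, with probability at least $1-\delta$,
\begin{equation}\label{eq:target}
\min_{f\in\mathcal F}\E[f(S)]\ge(1-1/e)^2\,\OPT-\epsilon,
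\qquad\text{in time}\quad
\tilde O\Big(T_1\frac{M^2k^2n}{\epsilon^2}+T_2\frac{M^4k^4n}{\epsilon^4}\log\frac1\delta\Big).
\end{equation}
The probability is over the computation of a point of $\polym$, and the expectation is over the rounding of that point. We follow Wilder in not charging separately for the single rounding call.

\section{Previous work}

Two lines of work are relevant. The first is robust and nonsmooth submodular maximization. \citet{krause2011} and \citet{chen2017} obtain the ratio $1-1/e$ by keeping a weight for each function in $\mathcal F$, which requires $\mathcal F$ to be small. \citet{staib2019} avoid smoothing for a distributionally robust objective under a variance assumption. \citet{lee2022} treat general nonsmooth up-concave objectives by mirror-prox, with ratio $1/2$.

The shortest alternative to Wilder's proof that we know is to play an online submodular algorithm against the BRI oracle. This already gives $1-1/e$, so we do not claim the ratio itself as new. The work then lies in the online algorithm. That of \citet{chen2018} runs a separate learner for each greedy step and needs a smoothness estimate. That of \citet{zhang2022} introduces an auxiliary function defined by an integral, samples its gradient at randomly scaled points, and projects onto $\polym$. \citet{pedramfar2024} replace the projection by a separation oracle. Projection and separation are not among Wilder's oracles, and substituting online Frank-Wolfe \citep{hazan2012} leads to order $\epsilon^{-4}$ LO calls, more than \eqref{eq:target} allows. Our argument follows a single trajectory and needs no smoothness estimate, auxiliary function or projection onto $\polym$.

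The second line is online and projection-free optimization, from which we borrow two ideas. Letting an online learner choose the increments of a trajectory is the online-to-nonconvex conversion of \citet{cutkosky2023}, extended to constrained problems by \citet{buzaglo2026}. Those papers seek stationary points. Letting the iterates leave the feasible set, and tying them to LO answers through a dual vector, is the method of \citet{asgari2022} for convex problems; see also \citet{thekumparampil2020}. What we add is the observation that these ideas combine with the continuous greedy recurrence of \citet{calinescu2011} to give a global guarantee for the nonsmooth, nonconcave function $G$.

\section{Preliminaries}

\textbf{Multilinear extension:} We extend $R_x$ and $F$ to all $x\in\Rp$ by including $j$ with probability $\min(x_j,1)$. We write $\nabla F$ for the vector of right partial derivatives $\partial_jF$, so $\partial_jF(x)=0$ when $x_j\ge1$. To query BRI or FO at such an $x$, we cap its entries at $1$ and set the gradient entries with $x_j\geq 1$ to zero.

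\textbf{Swap rounding:} Given $x\in\polym$ as a convex combination of independent sets, the algorithm of \citet{chekuri2010} returns a random $S\in\mathcal I$ such that $\E[f(S)]\ge F(x)$ for every monotone submodular $f$. It never evaluates $f$.

\textbf{Concentration:} The Azuma--Hoeffding inequality \citep{hoeffding1963,azuma1967} says that the average of $N$ martingale differences, each at most $b$ in absolute value, exceeds $s>0$ with probability at most $\exp(-Ns^2/(2b^2))$.

\section{Algorithm for submodular best response games}

Let $G(x)=\min_{f\in\mathcal F}F(x)$, and let $g(x)=\nabla F(x)$ for the function $f=\mathrm{BRI}(x)$. By swap rounding, it is enough to find a point of $\polym$ at which $G$ is large. The three lemmas of this section are proved in the appendix.

\subsection{The continuous problem}

\textbf{Properties of $G$:} We need three elementary inequalities. Part (a) is a supergradient property in the sense of \citet{lee2022}. Part (b) is the usual continuous greedy inequality, averaged over $p^*$. It compares directly with the value of the game, which is why no correlation gap appears.

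\begin{lemma}\label{lem:basic}
For all $x,x'\in\Rp$ we have $g(x)\in[0,M]^n$ and
\begin{enumerate}
\item[(a)] $G(x)-G(x')\ge\ip{g(x)}{x-x'}$ if $x'\le x$ coordinatewise;
\item[(b)] $G(x)+\ip{g(x)}{x^*}\ge\OPT$;
\item[(c)] $G(x)-G(x')\le M\sum_j\max(x_j-x'_j,0)$.
\end{enumerate}
\end{lemma}

\textbf{From steps to regret:} For an integer $K\ge1$, let $w_t=(1+1/K)^{t-K-1}$, so that $0<w_t\le1$ for $t\le K+1$. Adding (a) to (b) at the end of each step gives a sum that telescopes with these weights.

\begin{lemma}\label{lem:path}
Let $H:\Rp\to\mathbb R_+$ and $h:\Rp\to\mathbb R^n$ satisfy (a) and (b) in place of $G$ and $g$. Take any $y_1,\dots,y_K\in\Rp$ and put $x_t=(y_1+\dots+y_t)/K$. Then
\[
(1-1/e)\,\OPT-H(x_K)\ \le\ \frac{kM}{K}+\frac1K\sum_{t=1}^K w_t\ip{h(x_t)}{x^*-y_t}.
\]
\end{lemma}

The sum is the regret, against $x^*$, of a learner who plays $y_t$ and then sees the reward vector $w_th(x_t)$.

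\subsection{Priced greedy}

It remains to make the regret small while reaching $\polym$ only through LO. We let the steps $y_t$ range over a larger and simpler set, and keep a vector $q_t$ of item prices. The price of an item rises when $y_t$ uses more of it than the feasible set $v_t=\mathrm{LO}(q_t)$ does.

In the rest of this section, multiply the payoffs, $M$ and $\epsilon$ by a common factor so that $M=\sqrt{k/n}\le1$. This changes neither the claim nor the ratio $M/\epsilon$. The set
\[
B=\{y\in\Rp:\|y\|_2\le\sqrt k\}
\]
then contains both $\polym$ and $[0,M]^n$, and every FO answer has norm at most $\sqrt k$. The Euclidean projection $\Pi$ onto $B$ takes time $O(n)$: set the negative entries to zero, then scale down if necessary.

\begin{algorithm}[ht]
\caption{Priced greedy}\label{alg:pg}
\begin{algorithmic}[1]
\State $K\gets\lceil121\,M^2kn/\epsilon^2\rceil$, \quad $c\gets\lceil\ln(1/\delta)\rceil$, \quad $\eta\gets1/(2\sqrt K)$, \quad $x_0,y_1,q_1\gets0$
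\For{$t=1,\dots,K$}
\State $x_t\gets x_{t-1}+y_t/K$
\State $f_t\gets\mathrm{BRI}(x_t)$, \quad $\hat g_t\gets$ the average of $c$ calls to $\mathrm{FO}(f_t,x_t)$
\State $v_t\gets\mathrm{LO}(q_t)$
\State $y_{t+1}\gets\Pi\big(y_t+\eta(w_t\hat g_t-q_t)\big)$, \quad $q_{t+1}\gets\Pi\big(q_t+\eta(y_t-v_t)\big)$
\EndFor
\State \Return the swap rounding of $\bar v=(v_1+\dots+v_K)/K$
\end{algorithmic}
\end{algorithm}

Both updates in line 6 of Algorithm~\ref{alg:pg} are online gradient ascent, so the bound of \citet{zinkevich2003} applies to each.

\begin{lemma}\label{lem:ogd}
Let $z_1=0$ and $z_{t+1}=\Pi(z_t+\eta a_t)$, where $\eta=1/(2\sqrt K)$ and the $a_t$ are any vectors with $\|a_t\|_2\le2\sqrt k$. Then $\frac1K\sum_{t=1}^K\ip{a_t}{z-z_t}\le2k/\sqrt K$ for every $z\in B$.
\end{lemma}

\subsection{Theoretical bounds}

\begin{theorem}\label{thm:main}
With probability at least $1-\delta$, the point $\bar v\in\polym$ computed by Algorithm~\ref{alg:pg} and its rounding $S\in\mathcal I$ satisfy
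\[
\min_{f\in\mathcal F}\E[f(S)]\ \ge\ G(\bar v)\ \ge\ (1-1/e)\,\OPT-\epsilon .
\]
The runtime is $O\big((T_1+T_2\lceil\ln\frac1\delta\rceil)\,M^2kn/\epsilon^2\big)$.
\end{theorem}

\begin{proof}
The first inequality is swap rounding, and the runtime is a count of oracle calls. For the second inequality, write $g_t=g(x_t)$. Define $q^*\in B$ by $q^*_j=M$ if $(x_K)_j>\bar v_j$ and $q^*_j=0$ otherwise. Lemma~\ref{lem:basic}(c) gives $G(x_K)-G(\bar v)\le\ip{q^*}{x_K-\bar v}$. Adding this to Lemma~\ref{lem:path}, applied to $G$ and $g$, we get
\[
(1-1/e)\,\OPT-G(\bar v)\ \le\ \frac{kM}{K}+\frac1K\sum_{t=1}^K\Big[w_t\ip{g_t}{x^*-y_t}+\ip{q^*}{y_t-v_t}\Big].
\]
The bracket equals
\[
\ip{w_t\hat g_t-q_t}{x^*-y_t}\ +\ \ip{y_t-v_t}{q^*-q_t}\ +\ \ip{q_t}{x^*-v_t}\ +\ w_t\ip{g_t-\hat g_t}{x^*-y_t}.
\]
By Lemma~\ref{lem:ogd}, each of the first two terms averages to at most $2k/\sqrt K$ over $t$. (That lemma holds for all sequences and all $z\in B$, so $q^*$ may depend on the run.) The third term is at most $0$ by the choice of $v_t$.

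The average of the fourth term is an average of $cK$ martingale differences, one for each FO call, because $y_t$ and $g_t$ are fixed before the FO calls of step $t$. Each difference is at most $2\sqrt k\cdot2\sqrt k=4k$ in absolute value. So this average exceeds $6k/\sqrt K$ with probability at most $e^{-36c/32}\le\delta$.

Finally $kM/K\le k/\sqrt K$. Outside the failure event the total is at most $11k/\sqrt K$, which is at most $\epsilon$ because $M^2kn=k^2$.
\end{proof}

Since $\epsilon<kM$, we have $M^2kn/\epsilon^2\le M^2k^2n/\epsilon^2\le M^4k^4n/\epsilon^4$. Thus Theorem~\ref{thm:main} meets both the ratio and the runtime in \eqref{eq:target}. It also gives the continuous guarantee in Wilder's Theorem 1, because swap rounding shows that $\max_{\polym}G\le\OPT$. With exact gradients the fourth term vanishes, and the computation of $\bar v$ is deterministic and never fails.

\section{Improving the approximation ratio of EQUATOR}

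Theorem~\ref{thm:main} does not depend on this section. Here we prove \eqref{eq:target} for Wilder's own algorithm, again with the better ratio.

EQUATOR has parameters $u$, $K$ and $c$. After its initial offset $u\mathbf 1$ is absorbed into the noise, it reads as follows. Start at $x_0=0$. In step $t$, draw $c$ independent points $x_{t-1}+z$ with $z$ uniform on $[0,2u]^n$, estimate $g$ at each by BRI and FO, and let $\hat h_t$ be the average. Set $v_t=\mathrm{LO}(\hat h_t)$ and $x_t=x_{t-1}+v_t/K$. At the end, apply swap rounding to $x_K\in\polym$. Entries above $1$ are capped in queries, as in Wilder's appendix.

\begin{theorem}\label{thm:equator}
Let $u=\epsilon/(4Mn)$, $K=\lceil16M^2k^2n/\epsilon^2\rceil$ and $c=\lceil512(kM/\epsilon)^2\ln(2nK/\delta)\rceil$. Then EQUATOR runs within the time in \eqref{eq:target}, and with probability at least $1-\delta$ its output satisfies $\min_{f\in\mathcal F}\E[f(S)]\ge G(x_K)\ge(1-1/e)\,\OPT-\epsilon$.
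\end{theorem}

\begin{proof}
Put $H(x)=\E_z[G(x+z)]$ and $h(x)=\E_z[g(x+z)]$.\footnote{Ties in BRI affect $g$ only on a null set. On each region cut out by the hyperplanes $x_j=1$ the extensions are polynomials, and distinct polynomials agree only on a null set.} Inequalities (a) and (b) survive averaging, so Lemma~\ref{lem:path} applies to $H$ and $h$ with $y_t=v_t$.

As in the smoothing estimate of \citet{duchi2012}, the cubes $x_{t-1}+[0,2u]^n$ and $x_t+[0,2u]^n$ share all but a fraction $\|v_t\|_1/(2uK)\le\epsilon/(8kM)$ of their volume. Since $g$ takes values in $[0,M]^n$, this gives $\|h(x_t)-h(x_{t-1})\|_\infty\le\epsilon/(8k)$. As in Wilder's proof, apply Azuma--Hoeffding (with $b=2M$) to each entry of each $\hat h_t$ and take a union bound. With probability at least $1-\delta$, we have $\|\hat h_t-h(x_{t-1})\|_\infty\le\epsilon/(8k)$ for all $t$. On this event, the choice of $v_t$ gives
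\[
\ip{h(x_t)}{x^*-v_t}\ \le\ \ip{h(x_t)-\hat h_t}{x^*-v_t}\ \le\ \frac{\epsilon}{4k}\cdot2k\ =\ \frac\epsilon2 .
\]
Also $kM/K\le\epsilon/16$, and Lemma~\ref{lem:basic}(c) gives $H(x_K)-G(x_K)\le Mnu=\epsilon/4$. These three errors sum to less than $\epsilon$. The algorithm makes $K$ calls to LO and $cK$ calls to each of BRI and FO.
\end{proof}

\section*{Discussion and conclusion}

Wilder's theorem follows from two inequalities for submodular functions, a Lipschitz bound, a telescoping sum and the regret bound for gradient ascent. The proof of Theorem~\ref{thm:main} has no smoothed objective, no almost-everywhere differentiability argument, no second-order error term, no union bound and no correlation gap. Theorem~\ref{thm:equator} shows that the second factor of $1-1/e$ came from the analysis of EQUATOR, and that the stronger oracle Wilder used to remove it is unnecessary.

The bounds remain pseudopolynomial, since they depend on $M/\epsilon$. We also still need exact best responses: an error in BRI enters inequality (a) at each of the $K$ steps, and these errors add up.

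\appendix
\section{Appendix: Omitted proofs}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Fix $f\in\mathcal F$. As a function of $x_j$, the extension $F$ is affine on $[0,1]$ with slope $\E[f(R_x\cup\{j\})-f(R_x\setminus\{j\})]$, and constant afterwards. By monotonicity and submodularity, $\partial_jF$ lies in $[0,M]$ and is nonincreasing in every coordinate. Moving from $x'$ to $x$ one coordinate at a time therefore gives
\[
F(x)-F(x')\le M\sum_j\max(x_j-x_j',0),
\qquad\text{and}\qquad
F(x)-F(x')\ge\ip{\nabla F(x)}{x-x'}\ \text{ if }x'\le x.
\]
The first inequality with $f=\mathrm{BRI}(x')$ gives (c). The second with $f=\mathrm{BRI}(x)$ gives (a).

For (b), take $f=\mathrm{BRI}(x)$. For every set $S$,
\[
f(S)\ \le\ \E[f(R_x\cup S)]\ \le\ F(x)+\sum_{j\in S}\E[f(R_x\cup\{j\})-f(R_x)]\ \le\ G(x)+\sum_{j\in S}\partial_jF(x),
\]
since the $j$th expectation equals $\Pr[j\notin R_x]\,\partial_jF(x)$. Average over $S\sim p^*$ and use $\E_{S\sim p^*}[f(S)]\ge\OPT$.
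\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Let $d_t=\OPT-H(x_t)$, where $x_0=0$. By (a), $K(d_t-d_{t-1})\le-\ip{h(x_t)}{y_t}$. By (b), $d_t\le\ip{h(x_t)}{x^*}$. Add these and multiply by $w_t/K$ to get
\[
w_{t+1}d_t-w_td_{t-1}\ \le\ \frac{w_t}{K}\ip{h(x_t)}{x^*-y_t}.
\]
Summed over $t=1,\dots,K$, the left side is $d_K-w_1d_0$. Since $(1+1/K)^{K+1}\ge e$, we have $w_1\le(1+1/K)/e$. Together with $d_0\le\OPT\le kM$, this gives $w_1d_0\le\OPT/e+kM/K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ogd}]
Projection onto the convex set $B$ does not increase the distance to $z$, so
\[
\|z_{t+1}-z\|_2^2\ \le\ \|z_t-z\|_2^2-2\eta\ip{a_t}{z-z_t}+4k\eta^2 .
\]
Summing and using $\|z_1-z\|_2^2\le k$ gives $\sum_t\ip{a_t}{z-z_t}\le k/(2\eta)+2k\eta K=2k\sqrt K$.
\end{proof}

\end{document}
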